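# Hadron masses and the lifetime of confinement on the Heavy Hex lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous theory of the oscillations that follow a quench from the polarised state in the transverse field Ising model on the infinite heavy hexagonal lattice. For a weak field $h$ we prove that the magnetisation oscillates at five hadron masses and their differences, with explicit amplitudes and no damping at leading order, up to times $h^{-\kappa}$ for every $\kappa<13/3$. The minimal model of Tindall and Sels gives these masses only to first order in $h$, and loses the phase at $t\sim h^{-2}$. We derive them through third order. Our time window extends past $h^{-4}$, after which the light cone of a spin contains many strongly interacting hadrons. We also obtain the leading entanglement entropy of finite regions, and show that ferromagnetic order survives to times of order $h^{-5}$.

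*Introduction* - An isolated interacting system is expected to forget its initial state, with local observables settling at their thermal values [1]. Confinement is a simple mechanism that postpones this. In an Ising chain with a longitudinal field, domain walls bind into mesons, and a quench leaves long-lived oscillations at the meson masses [2]. In two dimensions the lattice itself supplies the confining force [3].

Tindall and Sels [4] found such oscillations on the heavy hexagonal lattice in tensor network simulations reaching $tJ=100$. They explained the frequencies by projecting the Hamiltonian onto five zero-momentum hadrons. On the square lattice, Pavešić, Jaschke and Montangero [5] matched the frequencies to second-order perturbation theory, and noted that such projections mishandle vacuum fluctuations. High-order series for that lattice are also known [6].

How long oscillations of this kind last is disputed. First-order quench perturbation theory finds no damping [7], while approximations that include collisions find decay [8,9]. Prethermalisation theorems [10,11] conserve a dressed wall number for very long times, but do not control the phase of the excitations. Rigorous scattering theory [12] treats finitely many quasiparticles, whereas a global quench creates a finite density of them.

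In this paper we control the quench at finite density in the thermodynamic limit. The hadrons have density of order $h^2$ and maximal velocity of order $h^3$. An expansion in the number of hadrons inside the light cone therefore has the parameter $h^2(h^3t)^2$, and fails at $t\sim h^{-4}$. We pass this barrier by using the fact that the hadrons are created at rest.

*Model and Results* - We set $J=\hbar=1$ and take

$$H=-\sum_{\langle ij\rangle}\sigma^z_i\sigma^z_j+h\sum_i\sigma^x_i ,\qquad h>0. \tag{1}$$

Sublattices $A$ and $B$ contain the sites of co-ordination number two and three. The initial state is $|Z^+\rangle=|\uparrow\uparrow\cdots\uparrow\rangle$, and the infinite volume limit is taken first. The masses $m_1<\dots<m_5$ are the eigenvalues of a $5\times5$ matrix constructed below. With $m_{i,j}=|m_i-m_j|$, define

$$F_A(t)=\tfrac14\left(\cos m_{2,3}t+2\cos m_{3,4}t+\cos m_{4,5}t\right),$$

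$$F_B(t)=\tfrac18\left(\cos m_2t+3\cos m_3t+3\cos m_4t+\cos m_5t\right).$$

**Theorem 1.** *Fix $4\le\kappa<13/3$ and $0<\gamma<(13-3\kappa)/2$. As $h\to0$, uniformly for $0\le t\le h^{-\kappa}$,*

$$\begin{aligned}\langle\sigma^z_A(t)\rangle&=1-\frac{h^2}{4}(1-\cos m_1t)-\frac{h^2}{18}\big(1-F_A(t)\big)-2q(t)+O(h^{2+\gamma}),\\ \langle\sigma^z_B(t)\rangle&=1-\frac{h^2}{9}\big(1-F_B(t)\big)-2q(t)+O(h^{2+\gamma}).\end{aligned}\tag{2}$$

*The offset $q\ge0$ obeys $|q'(t)|=O(h^5)$ and $q(t)=O(h^{23-5\kappa-\delta})$ for every $\delta>0$. The masses are*

$$\begin{aligned}m_1&=4-\tfrac16h^2+O(h^4),\\ m_2,\ m_5&=6\mp3h+\tfrac5{12}h^2\pm\tfrac{97}{108}h^3+O(h^4),\\ m_3,\ m_4&=6\mp h+\tfrac5{12}h^2\pm\tfrac1{12}h^3+O(h^4).\end{aligned}\tag{3}$$

*Moreover, $1-\langle\sigma^z_i(t)\rangle\le C(h^2+h^5t)$ for every site and all $t\ge0$.*

The offset is the probability of lying in a reversed domain. It changes by only $O(h^4)$ over the longest period in Eq. (2), and it cancels between the sublattices. For $\kappa<21/5$ it is $o(h^2)$ and can be dropped.

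**Theorem 2.** *Let $\Omega$ be a fixed finite set of sites whose boundary cuts $|\partial\Omega|$ bonds, no two of which share a $B$ site. For $\kappa<21/5$, uniformly for $0\le t\le h^{-\kappa}$, its von Neumann entropy is*

$$\mathcal S_\Omega(t)=|\partial\Omega|\,\frac{h^2}{36}\big(1-F_A(t)\big)\ln\frac1h+O(h^2). \tag{4}$$

For $t\ll h^{-3}$ we have $1-F_A\simeq2\sin^2 ht$, so the leading entropy vanishes with period $\pi/h$. This is consistent with the near returns to a product state seen in Ref. [4]. Both theorems are proved in the Supplementary Material (SM).

*Confinement Model* - The hadrons of Ref. [4] are a flipped $A$ spin, which has two domain walls, and a flipped $B$ spin with $r=0,1,2,3$ flipped neighbours, which has three. Instead of projecting $H$ onto them, we transform $H$ so that it conserves the wall number. On the symmetric zero-momentum states $\mathcal A,\mathcal B(0),\dots,\mathcal B(3)$ this gives

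$$\begin{pmatrix}4-\frac16h^2&0&0&0&0\\0&6+\frac{13}{12}h^2&\sqrt3h&0&0\\0&\sqrt3h&6+\frac{13}{12}h^2&2h&0\\0&0&2h&6-\frac14h^2&\sqrt3h\\0&0&0&\sqrt3h&6-\frac14h^2\end{pmatrix}+O(h^3). \tag{5}$$

The masses are the eigenvalues of this matrix with its higher orders, defined in the SM, included. Orders beyond $h^4$ do not affect Eq. (2).

The projected model of Ref. [4] has second-order coefficients $-1,\frac38,\frac18,\frac18,\frac38$, in place of $-\frac16,\frac5{12},\frac5{12},\frac5{12},\frac5{12}$. Its phases are therefore wrong by order one at $t\sim h^{-2}$. It also lacks the motion of the three-wall hadrons, which first appears at order $h^3$.

*Absence of Collisions* - We outline the proof. Let $T=h^3t$ be the radius of the light cone. The five bands are stationary at zero momentum, so a wave packet of width $T^{1/2}$ stays in place until time $t$.

We expand the initial state in such packets. Each is occupied with probability of order $h^2T$, and the light cone holds of order $T$ of them. It contains $h^2T^2$ hadrons, a number that diverges for $\kappa>4$. However, the probability that any two of them occupy nearby packets is only about $h^4T^3$, which vanishes for $\kappa<13/3$. Removing these pairs leaves a state in which no collision occurs, however strong the contact interaction.

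Collisions do occur elsewhere in the infinite system. Signals can travel along extended domain walls much faster than $h^3$, so the usual Lieb–Robinson bound does not keep their effects out. We show instead that a ring of dilute hadrons almost always contains a wall-free annulus, which blocks such signals.

*Conclusion* - We have turned the hadron picture of the heavy hexagonal quench into a theorem, corrected its masses, and determined its amplitudes and entanglement. The result holds into a regime where the light cone contains a diverging number of hadrons.

The theorems are asymptotic in $h$, and we have not estimated their constants. We have not evaluated the fourth-order mass coefficients, which fix the phases for $t\gtrsim h^{-4}$. Nor do we claim that $13/3$ is optimal. The heuristic collision rate, density times bandwidth, suggests that damping starts near $t\sim h^{-5}$. Reaching that time would require following hadrons after they scatter.

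---

# Supplementary Material

## Conventions and normal form

A unit cell contains a $B$ site $b_0$, its three neighbours, and one adjacent outer $B$ site. Distances are max-norm distances between cells, and $X_r$ is the square of cells of radius $r$. We write $|0\rangle=|Z^+\rangle$ and $\pi_i=(1-\sigma^z_i)/2$.

We work on a torus $\Lambda$ whose size tends to infinity first. Constants are independent of $h$, $t$ and $\Lambda$. "Local" means of bounded range, and $O(h^\infty)$ means $O(h^r)$ for every $r$. Set

$$T=h^{3-\kappa},\qquad \varepsilon=h^{2-\eta}T^{3/2},\qquad n_*=h^{2-\eta}T^2, \tag{S1}$$

with $0<\eta<1/6$ so small that $\varepsilon h^{-\eta}\le h^\gamma$. Then $h^{-1}\le T\le h^{-4/3}$ and $\varepsilon\ge h^{1/2}$. Unless stated otherwise, $0\le t\le T/h^3$.

Let $n_a\in\{0,1,2\}$ count the walls on the two bonds at an $A$ site $a$. Up to a constant, $H=2N+hV$, where $N=\sum_an_a$ and $V=\sum_i\sigma^x_i$. Let $\mathcal PO$ be the part of $O$ that conserves $N$. If $O$ is local, so is $\mathcal PO$. So is the solution of $[S',2N]=\mathcal PO-O$ obtained by dividing matrix elements by energy differences. Solving order by order gives the standard Schrieffer–Wolff form [13]

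$$e^SHe^{-S}=\text{const}+G+\mathcal R,\qquad S=\sum_{j=1}^{19}h^jS_j,\qquad G=2N+\sum_{j=1}^{19}h^jD_j .$$

Here $S_j$ and $D_j$ are sums of real local terms, antisymmetric and symmetric respectively. They have the lattice and spin-flip symmetries, and each term of $D_j$ conserves $N$. The commutator series converges for small $h$, so $\mathcal R$ is an interaction of strength $O(h^{20})$ with exponential tails.

By Duhamel's formula and the Lieb–Robinson bound [14], dropping $\mathcal R$ changes a local expectation value by $O(h^{20}(1+t)^3)$. Let $\rho_t$ be the state $e^{-iGt}e^S|0\rangle$. For local $O$ and $t\le h^{-5}$ we obtain

$$\langle O(t)\rangle=\rho_t\Big(O+h[S_1,O]+h^2[S_2,O]+\tfrac{h^2}2[S_1,[S_1,O]]\Big)+O(h^3). \tag{S2}$$

Let $\Delta_i=2\sigma^z_i\sum_{j\sim i}\sigma^z_j$ be the cost of flipping spin $i$. Then

$$D_1=\sum_a\sigma^x_a\,\mathbf 1[n_a=1],\qquad D_2=\tfrac12\mathcal P[S_1,V]=-\sum_i\Delta_i^{-1}, \tag{S3}$$

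with terms having $\Delta_i=0$ omitted. The operator $D_2$ is diagonal because flips of non-adjacent sites commute, while flipping an adjacent pair changes the parity of $N$.

For a connected set $Z$, let $Q_Z$ project onto configurations whose spins in $Z$ are not all equal, and let $P^\downarrow_Z$ project onto all spins down. Note that $Q_Z\le\sum_{a\in Z}n_a$. We use three properties.

**(P1)** The terms of $G$ through order $h^2$ commute with every $n_a$ and every $\sigma^z_b$, $b\in B$. The remaining terms, which we call slow, have norm $O(h^3)$.

**(P2)** After subtracting a constant, each term $g$ satisfies $g=Q_ZgQ_Z$, where $Z$ is a connected neighbourhood of its support. Indeed, if $Z$ has no wall, conservation of $N$ forces $g$ to leave the configuration unchanged. It then acts as the same scalar for both orientations.

**(P3)** $\rho_t(n_a)=O(h^2)$ for all $t$. This holds at $t=0$, and persists by translation invariance and conservation of $N$.

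Let $Z_0$ consist of $b_0$, its three neighbours and the three outer $B$ sites. Define

$$q(t)=\rho_t(P^\downarrow_{Z_0}).$$

This projector is a function of the $n_a$ and $\sigma^z_b$, so (P1)–(P3) give $|q'|\le Ch^5$. Also $q(0)=O(h^2)$.

For $i\in Z_0$ we have $\pi_i\le P^\downarrow_{Z_0}+Q_{Z_0}$ and $|\rho_t([S_1,\pi_i])|\le C\rho_t(\pi_i)^{1/2}$. Hence Eq. (S2) gives $\langle\pi_i(t)\rangle\le C(h^2+h^5t)$ for $t\le h^{-5}$. The bound is trivial at later times. This proves the last statement of Theorem 1.

## Deriving the confinement Hamiltonian

The finite sets of down spins with two or three walls are exactly the hadrons. There are $3+16$ of them per cell, which we label by $\xi$. On these states $G$ is a real, finite-range operator $K$, with Bloch matrix $K(k)=K_A(k)\oplus K_B(k)$.

The subspace at $k=0$ that is invariant under the lattice symmetries is five-dimensional. We define $m_j$ and $u_j$ as the eigenvalues and normalised eigenvectors of $K(0)$ there.

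**Lemma 1.** *The masses satisfy Eq. (3). All $k$-derivatives of $K_A$ are $O(h^4)$. For $j\ge2$, the pair $(m_j,u_j)$ extends to a smooth band $(m_j(k),u_j(k))$ on an $h$-independent neighbourhood of $k=0$. There, all derivatives of $u_j$ are $O(1)$, all derivatives of $m_j$ are $O(h^3)$, and $\nabla m_j(0)=0$.*

*Proof.* Odd orders change the parity of the number of down spins, so they vanish in $K_A$. Relative to the vacuum, Eq. (S3) gives $(\frac14+\frac14)+2(-\frac12+\frac16)=-\frac16$. Thus $K_A(k)=4-h^2/6+O(h^4)$.

For a three-wall hadron, let $x_i,z_i$ be the Pauli matrices of the three neighbours, labelled by bond direction. The first order is $M=x_1+x_2+x_3$. With $r$ neighbours down, the second order is

$$\frac{11}{12}-\frac r3-\frac1{4r-6}=\frac5{12}+U,\qquad U=\frac{z_1+z_2+z_3-z_1z_2z_3}{3}.$$

This gives Eq. (5).

The third order is

$$D_3=\tfrac12\mathcal P[S_1,[S_1,D_1]]+\tfrac13\mathcal P[S_1,[S_1,V-D_1]].$$

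Its matrix elements at energy $E$ are sums over paths of three flips. A path whose intermediate energies $E',E''$ both differ from $E$ has weight $1/[(E-E')(E-E'')]$. A path with exactly one intermediate energy $E'\ne E$ has weight $-1/[2(E-E')^2]$. Other paths have weight zero. Disconnected flips cancel, and the number of $B$ flips must be even. Two processes remain.

* A spin $a$ is flipped once and an adjacent $B$ spin twice. The total weight is $-\frac12(1/\Delta-1/\Delta')^2$, where $\Delta,\Delta'$ are the costs of the $B$ flip before and after $a$ is flipped. The outer $B$ site gives $-\frac1{18}$. The central one gives $-\frac1{18},-\frac12,-\frac1{18}$ when zero, one or two of its other neighbours are down.
* Three consecutive spins $b,a,b'$ are flipped, moving the hadron from $b$ to $b'$. The other neighbours of $b$ and $b'$ must be up. The six orderings give $\frac1{12}+\frac1{12}-\frac12(\frac1{36}+\frac1{36}+\frac14+\frac14)=-\frac19$.

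Take the even (upper sign) and odd (lower sign) combinations of the two $B$ sites in a cell, and let $\{i,i',i''\}=\{1,2,3\}$. Then

$$K_B(0)=6+hM+h^2\big(\tfrac5{12}+U\big)+h^3\sum_i x_i\Big[-\tfrac13+\tfrac29z_{i'}z_{i''}\mp\tfrac1{36}(1+z_{i'})(1+z_{i''})\Big]+O(h^4).$$

We now diagonalise within the eigenspaces of $M$. Each $z_i$ flips $x_i$, so $U$ has no matrix element inside an eigenspace and first contributes at order $h^3$.

For $M=3$, the operator $U$ has amplitude $\frac13$ to each state with $M=1$ and amplitude $-\frac13$ to $M=-3$. The coefficient of $h^3$ is

$$\tfrac19\big(\tfrac32+\tfrac16\big)-1\mp\tfrac1{12}=-\tfrac{22}{27}\mp\tfrac1{12}.$$

For $M=\pm1$, label the three states by the position of the minority spin, and let $\mathbb J$ be the $3\times3$ matrix of ones. From $M=1$, the operator $U$ has amplitude $\frac13$ to $M=3$ and matrix $(\mathbb J-2)/3$ to $M=-1$. The coefficient of $h^3$ for $M=1$ is therefore

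$$\Big[-\frac{\mathbb J}{18}+\frac{(\mathbb J-2)^2}{18}\Big]+\Big[-\frac13+\frac29(\mathbb J-1)\Big]\mp\frac{\mathbb J}{36}=-\frac13+\frac{\mathbb J}9\mp\frac{\mathbb J}{36}.$$

Its eigenvalues are $\mp\frac1{12}$ on the symmetric vector and $-\frac13$ otherwise. Conjugation by $z_1z_2z_3$ reverses both $h$ and $M$, which gives the negative values of $M$. The even symmetric states yield Eq. (3).

The same calculation shows that each of $m_2,\dots,m_5$ is a simple eigenvalue of $K_B(0)$, separated from the rest by at least $h^3/7$. By (P1), $\|K_B(k)-K_B(0)\|\le Ch^3|k|$ for complex $|k|\le1$. The spectral projections are therefore analytic and bounded on an $h$-independent complex neighbourhood of zero. Cauchy's estimates give the derivative bounds. Finally, $K$ is real, so $m_j(-k)=m_j(k)$. ∎

## A collision-free solution on a finite torus

Let $\ell=\lceil T^{1/2}\rceil$. Let $\Lambda_0$ be a torus of $L\times L$ cells, where $L$ is a multiple of $\ell$ between $C_1T$ and $2C_1T$. The large constant $C_1$ is fixed in Lemma 4.

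Consider the bosonic Fock space of hadrons on $\Lambda_0$, with annihilators $c_\xi$ and free Hamiltonian $\hat K=\sum K_{\xi\xi'}c^\dagger_\xi c_{\xi'}$. Let $I$ map an occupation state whose hadrons are pairwise at least 10 cells apart to the corresponding spin configuration, and annihilate all other occupation states.

Let $P_{\rm far}$ project onto states whose hadron separations all exceed a sufficiently large constant. By (P2), each term of $G$ then acts on at most one hadron, so

$$GIP_{\rm far}=I\hat KP_{\rm far}. \tag{S4}$$

The vector $u_0=S_1|0\rangle$ has amplitude $\frac14$ on each single $A$ flip and $\frac16$ on each single $B$ flip. It is a combination $\sum_j\alpha_ju_j$ with bounded coefficients. Put $u(t)=e^{-iKt}u_0$. Let $\Phi(t)$ be the coherent state with amplitudes $hu(t)$, and let $\chi_t$ be the normalised vector $I\Phi(t)$.

**Lemma 2.** *On $\Lambda_0$ there is a normalised solution $\phi_t=e^{-iGt}\phi_0$ with*

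$$\|\phi_0-e^S|0\rangle\|\le C\varepsilon,\qquad\|\phi_t-\chi_t\|\le C\varepsilon.$$

*Up to $O(h^\infty)$, it is a superposition of separated hadrons. For fixed $r$, the probability of at least $r$ hadrons in a set $Y$ of cells is at most $(Ch^2|Y|)^r+O(h^\infty)$.*

*Proof.* **Packets.** Take a Meyer scaling function [15]. This is a smooth real function $\vartheta$, supported in $|k|_\infty\le4\pi/3$, with $\vartheta(0)=1$ and $\sum_{n\in\mathbb Z^2}\vartheta(k+2\pi n)^2=1$. Put $u_1(k)=u_1$. For $p\in(\mathbb Z/(L/\ell)\mathbb Z)^2$, define $e_{jp}$ by its Bloch transform

$$\hat e_{jp}(k)=(\ell/L)\,\vartheta(\ell k)\,e^{-i\ell p\cdot k}\,u_j(k).$$

These vectors are orthonormal, and $u_0=\ell\sum_{j,p}\alpha_je_{jp}$.

By Poisson summation, $e_{jp}(t)=e^{-iKt}e_{jp}$, evaluated at cell $y$, is the periodisation of

$$\frac1\ell\int\frac{d^2k}{(2\pi)^2}\,e^{ik\cdot(y/\ell-p)}\,\vartheta(k)\,e^{-iK(k/\ell)t}u_j(k/\ell).$$

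All $k$-derivatives of $e^{-iK(k/\ell)t}u_j(k/\ell)$ are bounded. For $j\ge2$ this follows from Lemma 1, using $\nabla m_j(0)=0$ and $h^3t\le\ell^2$. For $j=1$ it follows from Duhamel's formula and $h^4t/\ell\le hT^{1/2}\le1$. Integration by parts gives, for every $r$,

$$|e_{jp}(t;\xi)|\le C_r\,\ell^{-1}\big(1+\operatorname{dist}(\xi,\ell p)/\ell\big)^{-r}. \tag{S5}$$

**Removing close pairs.** In $\Phi(0)$, the occupations of the modes $e_{jp}$ are independent Poisson variables of mean $O(h^2\ell^2)$. Let $\Pi$ project onto occupations in which no two particles have $|p-p'|\le h^{-\eta}$. A union bound gives

$$\|(1-\Pi)\Phi(0)\|^2\le C(L/\ell)^2h^{-2\eta}(h^2\ell^2)^2\le C\varepsilon^2. \tag{S6}$$

Set $\Psi(t)=e^{-i\hat Kt}\Pi\Phi(0)$. Acting on this vector, $c_\xi$ amounts to inserting $\sum_{jp}e_{jp}(t;\xi)c_{jp}$ in front of $\Pi\Phi(0)$, where $c_{jp}$ annihilates the mode $e_{jp}$.

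A product of $r$ operators $c_{jp}$ applied to $\Pi\Phi(0)$ has norm at most $(Ch\ell)^r$, and $\sum_{jp}|e_{jp}(t;\xi)|\le C/\ell$. Hence

$$\|c_{\xi_1}\cdots c_{\xi_r}\Psi(t)\|\le(Ch)^r. \tag{S7}$$

Furthermore, $c_{jp}c_{j'p'}\Pi\Phi(0)=0$ unless $|p-p'|>h^{-\eta}$. For $\xi,\xi'$ a bounded distance apart, Eq. (S5) therefore gives $\|c_\xi c_{\xi'}\Psi(t)\|=O(h^\infty)$. Summing over such pairs yields $\|(1-P_{\rm far})\Psi(t)\|=O(h^\infty)$.

The vector $\Psi$ has at most $L^2$ particles, so $G$ and $\hat K$ have norm $O(L^2)$ on the relevant spaces. Equation (S4) and Duhamel's formula now give

$$e^{-iGt}I\Psi(0)=I\Psi(t)+O(h^\infty).$$

Take $\phi_0\propto I\Psi(0)$. The comparison with $\chi_t$ follows from Eq. (S6), and the counting bound from Eq. (S7).

**Initial state.** Let $S^0$ be the sum of on-site rotations with $e^{S^0}|0\rangle\propto\bigotimes_i(|\uparrow\rangle+hu_0(i)|\downarrow\rangle)$. Each local term of $S-S^0$ is real and antisymmetric, has norm $O(h)$, and maps $|0\rangle$ to a vector of norm $O(h^2)$.

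In the real product state $e^{sS^0}|0\rangle$, $0\le s\le1$, each term therefore has mean zero and variance $O(h^4)$. Terms with disjoint supports are uncorrelated. Duhamel's formula gives $\|(e^S-e^{S^0})|0\rangle\|\le Ch^2L$.

The states $e^{S^0}|0\rangle$ and $\Phi(0)$ have proportional amplitudes on configurations whose flips are at least 10 cells apart. These configurations carry weight $1-O(h^4L^2)$ in both. Thus $\|e^S|0\rangle-\chi_0\|\le Ch^2L\le C\varepsilon$. ∎

## Passing to the infinite lattice

The next lemma adapts the particle transport bound of Ref. [16] and the particle-free shell of Ref. [17]. Iterating a short-time bound, as we then do, is familiar from Ref. [18].

**Lemma 3.** *Let $E$ project onto having no wall in a square annulus of width $2s$ inside $X_{L/4}$. Let $O$, with $\|O\|\le1$, be supported in its hole. Let $G_{\rm in}$ contain the terms of $G$ inside its midline. There is a constant $C_2$ such that, on either torus and for $0\le t\le s/(8C_2h^3)$,*

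$$\big\|\big(e^{iGt}Oe^{-iGt}-e^{iG_{\rm in}t}Oe^{-iG_{\rm in}t}\big)E\big\|\le CLt\,e^{-s/8}.$$

*Proof.* Let $G'$ be $G$ without the $O(L)$ terms that cross the midline. For $y$ on the midline, put $W_y=\sum_ae^{-\operatorname{dist}(a,y)}n_a$. By (P1) and (P2),

$$\pm i[G',W_y]\le C_2h^3W_y.$$

Evolution under $G'$ for the stated time, in either direction, thus multiplies $\langle W_y\rangle$ by at most $e^{s/8}$.

For a unit vector $\psi=E\psi$ we have $\langle W_y\rangle\le Ce^{-s/2}$. Applying $O$ adds at most $Ce^{-s/2}$, because $O$ commutes with all the terms of $W_y$ near $y$. For $0\le t'\le t$, both $e^{-iG't'}\psi$ and $e^{iG't'}Oe^{-iG't}\psi$ therefore have $\langle W_y\rangle\le Ce^{-s/4}$.

By (P2), each crossing term maps these vectors to vectors of norm at most $Ce^{-s/8}$. Duhamel's formula replaces both factors of the evolution under $G$ by evolution under $G'$, with the stated error. Under $G'$, the operator $O$ evolves with $G_{\rm in}$. ∎

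We use the Bures distance $\beta(\rho,\rho')$, the least norm distance between purifications. By Uhlmann's theorem [19], one of the two purifications may be fixed. This distance is a metric, does not increase under restriction, and satisfies $\beta^2\le\|\rho-\rho'\|_1\le2\beta$.

**Lemma 4.** *The restrictions of $\rho_t$ and $\chi_t$ to $X_{2T}$ are at Bures distance $O(\varepsilon)$.*

*Proof.* By the Lieb–Robinson bound for the generator $iS$, the states $e^S|0\rangle$ on the two tori agree on $X_{L/4}$ up to $O(h^\infty)$. By Lemma 2, $\rho_0$ and $\phi_0$ are at distance $O(\varepsilon)$ there.

Put $w=h^{-1/3}$ and $s=w/100$. We advance in time steps $\tau\le s/(8C_2h^3)$, shrinking the square by $w$ at each step. Consider a step from $X=X_r$ at time $t$ to $X'=X_{r-w}$.

Divide $X\setminus X'$ into 50 annuli of width $2s$. A hadron meets at most two of them, so one annulus is wall-free unless at least 24 hadrons meet the ring. By Lemma 2, this exception has probability at most $(Ch^2Lw)^{24}+O(h^\infty)=O(h^8)$ in $\phi_t$. Let $E_i$ project onto the event that annulus $i$ is the first wall-free one.

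Let $\psi'$ be any pure state, on either torus, that agrees with $\phi_t$ on $X$. For $O$ supported in $X'$ with $\|O\|\le1$, Lemma 3 gives

$$\langle\psi'|e^{iG\tau}Oe^{-iG\tau}|\psi'\rangle=\sum_{i=1}^{50}\langle\psi'|e^{iG_{{\rm in},i}\tau}Oe^{-iG_{{\rm in},i}\tau}E_i|\psi'\rangle+O(h^4).$$

The sum depends only on the restriction to $X$. Hence $e^{-iG\tau}\psi'$ and $\phi_{t+\tau}$ are at trace distance $O(h^4)$ on $X'$, and so at Bures distance $O(h^2)$.

Choose $\psi'$ on $\Lambda$ so that its norm distance from the true vector $e^{-iGt}e^S|0\rangle$ equals the Bures distance of $\rho_t$ and $\phi_t$ on $X$. Unitary evolution preserves this norm. The Bures distance therefore grows by at most $O(h^2)$ per step.

We need at most $800C_2T/w+1=O(h^{-1})$ steps, so the total increase is $O(h)$. The square shrinks by at most $800C_2T+w$. For $C_1$ large, the final square contains $X_{2T}$. Lemma 2 lets us replace $\phi_t$ by $\chi_t$. ∎

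## Counting walls and reversed domains

The signal is of order $h^2$, which is smaller than $\varepsilon$. To resolve it, we must show that the exceptional part of the state is also dilute.

**Lemma 5.** *With probability $1-O(h^\infty)$ in $\rho_t$, the square $X_{2T}$ contains at most $Cn_*$ walls, and at most $Cn_*^2$ cells of $X_T$ have $b_0$ down.*

*Proof.* Let $f(i)=e^{-\operatorname{dist}(i,0)/T}$, and define

$$W=\sum_af(a)n_a,\qquad\Theta=\lambda(t)W+\frac1T\sum_bf(b)\pi_b .$$

Only slow terms fail to commute with $\Theta$. A slow term $g$ at position $y$ conserves $N$, so it changes $\Theta$ by at most $C(1+\lambda)f(y)/T$.

For bounded $\lambda\ge0$ and small $h$, the local operator $e^{-\Theta/2}[g,e^\Theta]e^{-\Theta/2}$ thus has norm at most $Ch^3(1+\lambda)f(y)/T$. It also inherits (P2). Summing over $g$,

$$\frac{d}{dt}\rho_t(e^\Theta)\le\Big[\lambda'+C_3(1+\lambda)\frac{h^3}T\Big]\rho_t(We^\Theta).$$

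The choice $1+\lambda=2e^{C_3(1-h^3t/T)}$ makes the bracket vanish and keeps $\lambda\ge1$.

At $t=0$ we have $\Theta\le\mu N^\downarrow$ for a constant $\mu$, where $N^\downarrow=\sum_if(i)\pi_i$. We follow $\langle e^{\mu_sN^\downarrow}\rangle$ along the path $e^{sS}|0\rangle$, with $\mu_s=\mu+c(1-s)$.

For a term $S_y$ of $S$, the local operator

$$B_y=e^{-\mu_sN^\downarrow/2}\,[e^{\mu_sN^\downarrow},S_y]\,e^{-\mu_sN^\downarrow/2}$$

has zero diagonal and norm at most $Chf(y)$. Let $Q'_y$ project onto some spin in its support being down. Then $(1-Q'_y)B_y(1-Q'_y)=0$, and Cauchy–Schwarz gives $B_y\le f(y)(Ch^2+Q'_y)$.

Fix the geometric constant $c$ so that $\sum_yf(y)Q'_y\le cN^\downarrow$. The decrease of $\mu_s$ cancels these terms. The logarithmic derivative of $\langle e^{\mu_sN^\downarrow}\rangle$ is then at most $Ch^2T^2$.

It follows that $\rho_t(e^\Theta)\le e^{Ch^2T^2}$. Since $h^2T^2\ge1$, Markov's inequality gives $\Theta\le n_*$ with probability $1-O(h^\infty)$. On this event $X_{2T}$ has at most $Cn_*$ walls and at most $Cn_*T=o(T^2)$ down $B$ spins.

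A set $\mathcal U$ containing at most a quarter of the vertices of a square grid has at least $2|\mathcal U|^{1/2}$ boundary edges inside the grid [20]. Apply this to the cells of $X_T$ with $b_0$ down. Each boundary edge forces a wall nearby, so $|\mathcal U|\le Cn_*^2$. ∎

In $\chi_t$, no translate of $Z_0$ is entirely down. By Lemma 4, the probability in $\rho_t$ that some translate in $X_T$ is entirely down is $O(\varepsilon^2)$. Averaging over translates and using Lemma 5, we find

$$q(t)\le C\varepsilon^2\frac{n_*^2}{T^2}=Ch^{23-5\kappa-4\eta}. \tag{S8}$$

Since $\eta$ can be arbitrarily small, this is the bound in Theorem 1. Also $n_*^2/T^2\le h$, so $q=O(h\varepsilon^2)$.

## Magnetisation and entanglement

**Transfer to the coherent state.** Both $\rho_t$ and $\chi_t$ are translation invariant. We may therefore replace a local operator $O$ by its average $\bar O$ over translations by at most $T/2$.

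Up to $O(h^\infty)$, both states lie in the subspace with at most $Cn_*$ walls in $X_{2T}$. For $\rho_t$ this is Lemma 5, and for $\chi_t$ it is a Poisson tail bound. On this subspace, the average of a local $Q_Z$ is at most $Cn_*/T^2=Ch^{2-\eta}$.

Compress $\bar O$ to this subspace. Its norm is $O(h^{2-\eta})$ if $O=Q_ZOQ_Z$. By Cauchy–Schwarz, its norm is $O(h^{1-\eta/2})$ if $(1-Q_Z)O(1-Q_Z)=0$. Lemma 4 then gives

$$|\rho_t(O)-\chi_t(O)|\le\begin{cases}Ch^{2+\gamma},&O=Q_ZOQ_Z,\\ Ch^{1+\gamma},&(1-Q_Z)O(1-Q_Z)=0.\end{cases}\tag{S9}$$

For an arbitrary local $O$, take a connected $Z\supset Z_0$ strictly larger than its support. Subtracting multiples of $1$ and $P^\downarrow_Z$ puts $O$ in the second class. Since $\rho_t(P^\downarrow_Z)\le q=O(h\varepsilon^2)$ and $\chi_t(P_Z^\downarrow)=0$, the second bound holds for every local $O$.

**Expectations in the coherent state.** Hadrons more than 20 cells from the support of $O$ coincide in any two configurations that $O$ connects. Condition on these hadrons. The remaining state is proportional to

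$$|0\rangle+h\sum_\xi u(t;\xi)|\xi\rangle+O(h^2).$$

The sum is finite and includes every hadron that meets the support. Writing $|u\rangle=\sum_\xi u(t;\xi)|\xi\rangle$, we get

$$\chi_t(O)=\langle0|O|0\rangle+h\big(\langle0|O|u\rangle+\langle u|O|0\rangle\big)+O(h^2). \tag{S10}$$

If $O|0\rangle=O^\dagger|0\rangle=0$, the same expansion gives $\chi_t(O)=h^2\langle u|O|u\rangle+O(h^3)$.

**Undoing the transformation.** Put $v=u(t)-u_0$, and recall that $S_1|0\rangle=|u_0\rangle$ and $\langle0|S_1=-\langle u_0|$. Equations (S2), (S9) and (S10) give

$$\langle O(t)\rangle=\langle0|O|0\rangle+h\big(\langle0|O|v\rangle+\langle v|O|0\rangle\big)+O(h^{1+\gamma}). \tag{S11}$$

Next let $\pi_\Omega$ project onto some spin in $\Omega$ being down. For a connected $Z\supset\Omega\cup Z_0$ we have $\pi_\Omega=Q_Z\pi_\Omega Q_Z+P^\downarrow_Z$. The four terms of Eq. (S2) contribute, in order and up to $O(h^{2+\gamma})$,

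$$h^2\langle u|\pi_\Omega|u\rangle+\rho_t(P^\downarrow_Z),\qquad-2h^2\operatorname{Re}\langle u_0|\pi_\Omega|u\rangle,\qquad0,\qquad h^2\langle u_0|\pi_\Omega|u_0\rangle .$$

Therefore

$$\langle\pi_\Omega(t)\rangle=h^2\sum_{\xi\cap\Omega\ne\emptyset}|v(\xi)|^2+\rho_t(P^\downarrow_Z)+O(h^{2+\gamma}). \tag{S12}$$

For a single site of the unit cell we take $Z=Z_0$, and the middle term is $q(t)$.

**Proof of Theorem 1.** On a two-wall hadron, $v=(e^{-im_1t}-1)/4$.

On a $B$ site, $u_0$ is $\frac16|\uparrow\uparrow\uparrow\rangle$ in terms of the three neighbours. The state $|\uparrow\uparrow\uparrow\rangle$ has amplitudes $(1,\sqrt3,\sqrt3,1)/\sqrt8$ on the symmetric states with $M=-3,-1,1,3$. These states differ from the eigenvectors $u_2,\dots,u_5$ by $O(h)$. Up to $O(h)$, the total weight $\sum|v|^2$ on one $B$ site is thus $(1-F_B)/18$.

The matrix elements of $z_1+z_2+z_3$ between consecutive symmetric states are $\sqrt3,2,\sqrt3$. So $\langle z_i\rangle=F_A+O(h)$ in the evolving state of the three neighbours. The weight of hadrons on a given $B$ site with a given neighbour down is therefore

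$$\frac{1-F_A(t)}{72}+O(h). \tag{S13}$$

Each $A$ site has two $B$ neighbours. Substituting these weights into Eq. (S12) and using $\sigma^z_i=1-2\pi_i$ gives Eq. (2). The other statements were proved above. ∎

**Proof of Theorem 2.** We may assume $4\le\kappa<21/5$. By Eq. (S8), we can decrease $\gamma>0$ so that $q=O(h^{2+\gamma})$.

Write the reduced density matrix $\varrho$ of $\Omega$ in the spin basis, with index $0$ for all spins up. Equation (S12) gives $1-\varrho_{00}$, and shows that the block orthogonal to this state has norm $O(h^2)$. Equation (S11) gives

$$\sum_{\alpha\ne0}|\varrho_{\alpha0}|^2=h^2\sum_{\xi\subset\Omega}|v(\xi)|^2+O(h^{2+\gamma}).$$

The largest eigenvalue of $\varrho$ is $\varrho_{00}+\sum_{\alpha\ne0}|\varrho_{\alpha0}|^2+O(h^4)$. The other eigenvalues therefore sum to

$$\zeta=h^2\sum_{\xi\text{ cut by }\partial\Omega}|v(\xi)|^2+O(h^{2+\gamma})=|\partial\Omega|\,\frac{h^2}{72}(1-F_A)+O(h^{2+\gamma}).$$

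The last step uses Eq. (S13) and the assumption that no two cut bonds share a $B$ site. The dimension of $\varrho$ is fixed and $\zeta=O(h^2)$, so

$$\mathcal S_\Omega=\zeta\ln(1/\zeta)+O(\zeta)=2\zeta\ln(1/h)+O(h^2).$$

This is Eq. (4). ∎
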